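\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}
\numberwithin{equation}{section}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\subjclass[2020]{11R32, 12E25, 37P15}

\begin{document}

\title[Hilbert Irreducibility for All Iterates]{Hilbert Irreducibility Can Hold for All Iterates of a Polynomial at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial over a number field $K$. The specialization problem asks for points $a\in K$ whose tree of iterated pre-images has the same Galois group as that of a generic point. We solve this problem for $f=\kappa X(X-1)^{d-1}$, for every degree $d\geq2$ other than $3$ and almost every integer $\kappa$. For such $f$, every Hilbert subset of every number field contains infinitely many base points at which the arboreal Galois representation is surjective. The proof is unconditional.
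\end{abstract}
\maketitle

\section{Introduction}

By Hilbert's irreducibility theorem, a finite Galois extension of $\Q(t)$ keeps its Galois group under most specializations of $t$. One would like a similar statement for the infinite extension generated by all iterated pre-images of $t$ under a fixed polynomial.

Let $K$ be a number field with absolute Galois group $G_K$, and let $f\in K[X]$ have degree $d\geq2$. Write $f^{\circ n}$ for its $n$-th iterate. If $a\in K$ is not a critical value of any iterate, then
$$T_{f,a}:=\coprod_{n\geq0}\{y\in\overline K: f^{\circ n}(y)=a\}$$
is a $d$-branching rooted tree, in which the children of $y$ are the roots of $f-y$. The Galois action on it is the \emph{arboreal Galois representation}
$$\rho_{f,a}:G_K\rightarrow\Aut(T_{f,a}).$$
The same construction over $K(t)$, with base point $t$, gives the \emph{generic group} of $f$. Up to conjugacy, the image of $\rho_{f,a}$ is a subgroup of the generic group.

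Odoni \cite{OdoniGalois,OdoniPrime} introduced these groups to study the primes dividing polynomial recurrence sequences. He conjectured that in each degree there is a pair $(f,a)$ for which $\rho_{f,a}$ is surjective. Over number fields this is now known, by work of Looper \cite{Looper}, Kadets \cite{Kadets}, Benedetto and Juul \cite{BJ}, and Specter \cite{Specter}. In those constructions, and in the quadratic examples of \cite{Stoll92,Stoll26,HJLMS}, the polynomial and the base point are chosen together. A different problem arises when $f$ is fixed and only $a$ may vary.

\begin{question}\label{question}
Are there infinitely many $a\in K$ for which the image of $\rho_{f,a}$ is the whole generic group of $f$?
\end{question}

This question is studied by Benedetto, Ghioca, Juul and Tucker \cite{BGJT}. The variant that asks for finite index appears in \cite{BDGHT}, and is called the \emph{specialization problem} in \cite{Farina}. Hilbert's theorem settles Question~\ref{question} when the generic group has an open Frattini subgroup \cite[\S10.6]{Serre}, and this covers post-critically finite maps whose generic group is pro-$p$ \cite{BGJT}. The full automorphism group of the tree has infinitely many open subgroups of index $2$, so that argument does not apply to it. In fact, Hilbertianity alone cannot suffice. Using a construction of Dittmann and Kadets \cite{DK}, it is shown in \cite{BGJT} that for each post-critically infinite quadratic polynomial there is a Hilbertian field over which \emph{every} specialization has infinite index.

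To our knowledge, no polynomial over a number field has been shown to have a surjective arboreal Galois representation at infinitely many rational base points. We prove the following.

\begin{theorem}\label{main}
Let $d\geq2$ and $d\neq3$. For all integers $\kappa$ outside a set of density zero, the polynomial
$$f(X):=\kappa X(X-1)^{d-1}$$
has the following property. For every number field $K$, every Hilbert subset of $K$ contains infinitely many $a\in\Q$ such that $\rho_{f,a}:G_K\rightarrow\Aut(T_{f,a})$ is surjective.
\end{theorem}

Thus Question~\ref{question} has a positive answer for $f$ over all number fields, and the good base points do not form a thin set. The condition on $\kappa$ is explicit. It holds, for instance, for $36X(X-1)$ and $148X(X-1)^3$. Our argument fails in degree $3$ (Remark~\ref{three}), and it does not give a positive proportion of base points.

The polynomials in Theorem~\ref{main} are twists of the trinomials in \cite{Looper}. As in \cite{Looper,Specter}, we use Newton polygons at two primes and a ramified prime to obtain the symmetric group above each vertex. In those papers the base point is strictly preperiodic, which makes the relevant factors of successive discriminants essentially coprime. A fixed polynomial has only finitely many preperiodic points in $K$, so we must do without coprimality. Instead, we rule out a relation among the discriminants by finding a prime at which its \emph{earliest} term is a non-square and all later terms are squares. Stoll \cite{Stoll26}, refining \cite{Stoll92}, uses this principle for $X^2+c$ with base point $0$. We make it work for a family of base points parametrized by conics.

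Section~\ref{sec2} reduces surjectivity to the independence, modulo squares, of one sequence of rational numbers. Section~\ref{sec3} proves this independence by quadratic reciprocity. Section~\ref{sec4} passes to number fields and varies the conic to meet a given Hilbert set.

\section{From Square Classes to Surjectivity}\label{sec2}

Fix $d\geq2$ and a non-zero integer $\kappa$, and let $f=\kappa X(X-1)^{d-1}$. Then $f(1)=f(0)=0$ and
$$f'(X)=\kappa(X-1)^{d-2}(dX-1).$$
For $n\geq1$ and $y\neq0$, put
$$c_n:=f^{\circ n}(1/d)\in\kappa\Z[1/d],\qquad e_n(y):=1-\frac{c_n}{y}.$$
If $a\ne0$ and no $e_n(a)$ vanishes, then $a$ is not a critical value of any iterate of $f$. The goal of this section is the following criterion.

\begin{lemma}\label{criterion}
Let $d\neq3$, and let $a\in\Q^\times$ satisfy $e_n(a)\neq0$ for all $n$. Assume that:
\begin{enumerate}
\item\label{C1} there is a prime $r\nmid\kappa$ with $v_r(a)=-1$,
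\item\label{C2} if $d>2$, there is a prime $p\nmid\kappa$ with $v_p(a)=1$, and
\item\label{C3} for every finite, non-empty set $I$ of positive integers, there is a prime $\ell\nmid2d(d-1)\kappa$ such that $v_\ell(a)=0$ and $v_\ell\left(\prod_{n\in I}e_n(a)\right)$ is odd.
\end{enumerate}
Then $\rho_{f,a}:G_\Q\rightarrow\Aut(T_{f,a})$ is surjective.
\end{lemma}

Let $V_n$ be the set of vertices of height $n$, let $L_n:=\Q(V_n)$, and let $W_n$ be the automorphism group of the tree truncated at height $n$. Denote by $\delta(y)$ the discriminant of the monic polynomial $(f-y)/\kappa$. Evaluating this polynomial at its critical points gives
$$\delta(y)=\pm d^d\kappa^{1-d}\,y^{d-1}e_1(y).$$
Set $\delta_1:=\delta$ and $\delta_{j+1}(y):=\prod_{f(z)=y}\delta_j(z)$. The identity $\prod_{f(z)=y}(X-z)=(f(X)-y)/\kappa$, at $X=0$ and at $X=c_j$, shows that
\begin{equation}\label{norm}
\prod_{f(z)=y}z=\pm\frac y\kappa\qquad\text{and}\qquad\prod_{f(z)=y}e_j(z)=e_{j+1}(y).
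\end{equation}
By induction, there are constants $\eta_j$ in the group generated by $-1$, $d$ and $\kappa$ such that
\begin{equation}\label{disc}
\delta_j(y)=\eta_j\,y^{d-1}e_j(y).
\end{equation}

The abelianization of $W_h=S_d^{V_{h-1}}\rtimes W_{h-1}$ is $\{\pm1\}^h$. Its $j$-th coordinate is the product of the signs of the permutations attached to the vertices of height $j-1$, and this is the character through which Galois acts on $\sqrt{\delta_j(a)}$. The kernel of $W_h\to W_i$ is a product of copies of $W_{h-i}$ indexed by $V_i$. Kummer theory therefore gives:
\begin{enumerate}
\item[$(\star)$] Suppose $\Gal(L_h/\Q)=W_h$ and $0\le i\leq h$. An element of $L_i^\times$ that is a square in $L_h$ is, up to a square in $L_i$, a product of elements $\delta_j(x)$ with $x\in V_i$ and $1\le j\leq h-i$.
\end{enumerate}

We will also use two facts about a prime $\ell$ as in Hypothesis~\ref{C3}. First, every vertex is a unit at all primes above $\ell$, because $a$ and $\kappa$ are units and $f(0)=0$. Second, if $\bar y\in\overline{\F}_\ell$ is non-zero, then $f-\bar y$ has at least $d-2$ simple roots in $\overline\F_\ell$. Indeed, its only possible multiple root is $1/d$, which is a simple zero of $f'$ modulo $\ell$.

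\begin{lemma}\label{local}
Under the hypotheses of Lemma~\ref{criterion}, the group $G_\Q$ is transitive on every $V_n$, and for every vertex $y$ the Galois group of $f-y$ over $\Q(y)$ is $S_d$.
\end{lemma}

\begin{proof}
The $r$-adic Newton polygon of $f^{\circ n}-a$ is the segment from $(0,-1)$ to $(d^n,0)$, so this polynomial is irreducible. This proves the first claim. It also shows that for $y\in V_{n-1}$, the Galois group $H$ of $f-y$ over $\Q(y)$ is transitive. We may now assume $d>2$.

By Hensel's lemma, $f$ is a valuation-preserving bijection of $p\Z_p$. Hence $f^{\circ(n-1)}-a$ has a root of valuation $1$ in $\Q_p$, and we may embed $\Q(y)$ in $\Q_p$ so that $v_p(y)=1$. The Newton polygon of
$$f(1+X)-y=\kappa X^d+\kappa X^{d-1}-y$$
shows that $f-y$ has irreducible factors of degrees $1$ and $d-1$ over $\Q_p$. So $H$ is doubly transitive.

By \eqref{norm}, the norm of $e_1(y)$ from $\Q(y)$ to $\Q$ is $e_n(a)$. Apply Hypothesis~\ref{C3} with $I=\{n\}$. There is then a prime $\mathfrak l\mid\ell$ of $\Q(y)$ at which $e_1(y)$, and hence $\delta(y)$, has odd valuation. An inertia group at $\mathfrak l$ contains an odd permutation and fixes at least $d-2$ roots of $f-y$. Thus $H$ contains a transposition, and $H=S_d$.
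\end{proof}

\begin{proof}[Proof of Lemma~\ref{criterion}]
The image of $\rho_{f,a}$ is closed, so it is enough to prove by induction that $\Gal(L_n/\Q)=W_n$. Assume this for $n-1$, and write $V:=V_{n-1}$. We claim that
\begin{equation}\label{claim}
\text{the elements $\delta(v)$, for $v\in V$, are independent in $L_{n-1}^\times/L_{n-1}^{\times2}$.}
\end{equation}

Grant this for the moment. Then the subgroup $\Gal(L_n/L_{n-1})$ of $S_d^V$ surjects onto $\{\pm1\}^V$. Its projection to each factor is a normal subgroup of $S_d$, by Lemma~\ref{local}. This projection contains an odd permutation, so it is $S_d$. A subgroup of $S_d^m$ that surjects onto each factor and onto $\{\pm1\}^m$ is the whole group. This follows from Goursat's lemma by induction on $m$, since the sign character factors through every non-trivial quotient of $S_d$. Hence $\Gal(L_n/\Q)=W_n$.

To prove \eqref{claim}, let $\mathcal Z$ be the collection of subsets $Y\subseteq V$ for which $\prod_{v\in Y}\delta(v)$ is a square in $L_{n-1}$. It is stable under $W_{n-1}$ and under symmetric difference. We must show that $\mathcal Z=\{\emptyset\}$.

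First, $V\notin\mathcal Z$. Otherwise $\delta_n(a)$ is a square in $L_{n-1}$, and by $(\star)$ some product $\prod_{j\in I}\delta_j(a)$ with $n\in I$ is a rational square. In view of \eqref{disc}, this contradicts Hypothesis~\ref{C3}.

Next, suppose that $\mathcal Z$ contains a set $Y\neq\emptyset,V$. For a vertex $z$ of height at most $n-1$, let $V(z)$ be the set of elements of $V$ in the subtree rooted at $z$. Choose a vertex $y$ of maximal height such that $V(y)$ meets both $Y$ and its complement. Then $y$ has children $z,z'$ with $V(z)\subseteq Y$ and $V(z')\cap Y=\emptyset$. Let $g\in W_{n-1}$ exchange $V(z)$ and $V(z')$ and fix the rest of $V$. The symmetric difference of $Y$ and $gY$ is $V(z)\cup V(z')$. Let $i$ be the height of $z$, so that $1\leq i\leq n-1$. By conjugation,
\begin{equation}\label{pairs}
V(z)\cup V(z')\in\mathcal Z\quad\text{for all distinct siblings }z,z'\in V_i.
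\end{equation}
If $d$ is even, then $V$ is a disjoint union of such sets, contradicting $V\notin\mathcal Z$. For the rest of the proof, $d$ is odd and at least $5$.

Put $k:=n-i$. By \eqref{pairs} and $(\star)$, there are subsets $Y_j\subseteq V_i$ such that
$$\delta_k(z)\delta_k(z')\prod_{j<k}\ \prod_{x\in Y_j}\delta_j(x)\in L_i^{\times2}.$$
Let $z''$ be a third child of $y$. Multiply this element by its conjugate under the transposition $(z\ z'')\in W_i$. We find that $\prod_{j\in J}\delta_j(z)\delta_j(z'')$ is a square in $L_i$, for some set $J\subseteq\{1,\ldots,k\}$ containing $k$. Let $E:=\prod_{j\in J}e_j$. Since $d-1$ is even, \eqref{disc} shows that $E(z)E(z'')$ is a square in $L_i$. By conjugation, the same holds for any two children of $y$. Set
$$N:=\prod_{f(x)=y}E(x)=\prod_{j\in J}e_{j+1}(y)\in\Q(y).$$
For each child $z$ of $y$, the element $NE(z)\in\Q(z)$ is a product of $d+1$ values of $E$ at children of $y$. It is therefore a square in $L_i$. We now show that
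\begin{equation}\label{square}
NE(z)\text{ is a square in }\Q(z).
\end{equation}

The stabilizer of $y$ in $W_i$ is a direct product $S\times R$, where $S\cong S_d$ moves only the children of $y$, and $R$ fixes each of them. The stabilizer of $z$ is $S_z\times R$, with $S_z\cong S_{d-1}$. It acts on $\sqrt{NE(z)}$ through a character $\psi_z$ of order at most $2$. Since $S$ centralizes $R$, the restriction $\psi_z|_R$ does not depend on $z$. The product of the $d$ elements $NE(z)$ is $N^{d+1}$, a square in $\Q(y)$. As $d$ is odd, it follows that $\psi_z|_R$ is trivial. Hence $\psi_z$ is trivial or is the sign character of $S_z$, and so $NE(z)$ or $NE(z)\delta(y)$ is a square in $\Q(z)$. The second element has norm $N^{d+1}\delta(y)^d$ to $\Q(y)$, which is not a square by Lemma~\ref{local}. This proves \eqref{square}.

The norm of $N$ from $\Q(y)$ to $\Q$ is $\prod_{j\in J}e_{j+i}(a)$. By Hypothesis~\ref{C3}, there is a prime $\mathfrak l\mid\ell$ of $\Q(y)$ with $v_{\mathfrak l}(N)$ odd. Let $O\subseteq\F_\ell$ be the set of residues of $c_1,c_2,\ldots$. Since $O$ is a forward orbit, $|f(O)|\geq|O|-1$. Thus no fiber of $f$ contains three points of $O$. But $f-y$ has at least $d-2\geq3$ simple roots modulo $\mathfrak l$, so one of them lies outside $O$. By Hensel's lemma, this root determines a prime $\mathfrak L$ of $\Q(z)$ that is unramified over $\mathfrak l$ and at which $E(z)$ is a unit. Then $v_{\mathfrak L}(NE(z))=v_{\mathfrak l}(N)$ is odd, contradicting \eqref{square}.
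\end{proof}

\begin{remark}\label{three}
The assumption $d\neq3$ is needed only in the last paragraph. When $d=3$ and $y\equiv c_1$ modulo $\mathfrak l$, there is a single simple root, and we cannot exclude that it lies in $O$.
\end{remark}

\section{Independent Discriminants}\label{sec3}

In this section $d\geq2$ is arbitrary. Call an integer $\kappa$ \emph{admissible} if there are primes $q$ and $q'$, not dividing $2d(d-1)$, such that:
\begin{enumerate}[label=(K.\arabic*),ref=K.\arabic*]
\item\label{K1} $q\equiv q'\bmod 8d$, and $d(d-1)$ is not a square modulo $q'$,
\item\label{K2} $\kappa\equiv0\bmod q$, and
\item\label{K3} $\kappa(1-d)^{d-1}\equiv d^{d-1}\bmod q'$.
\end{enumerate}
These conditions force $\kappa\neq0$ and $q\neq q'$. For the two examples in the introduction, take $(q,q')=(3,19)$ and $(37,5)$, respectively.

Almost every integer is admissible. Since $d(d-1)$ is not a square, there is an invertible class modulo $8d(d-1)$ such that any two primes in it satisfy \eqref{K1}. For each prime in this class, each of \eqref{K2} and \eqref{K3} holds on exactly one residue class of $\kappa$. The reciprocals of these primes have divergent sum. Hence the integers that satisfy \eqref{K2} for none of them have density zero, and likewise for \eqref{K3}.

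Fix an admissible $\kappa$. Condition \eqref{K3} says that $1/d$ is fixed by $f$ modulo $q'$. Thus, for all $m\geq1$,
\begin{equation}\label{orbit}
c_m\equiv0\bmod q\qquad\text{and}\qquad c_m\equiv1/d\bmod q'.
\end{equation}
In particular, $c_m\neq1$. Reciprocity turns these two congruences into a new prime at every level.

\begin{lemma}\label{reciprocity}
Let $m\geq1$. Let $\lambda$ be a positive, square-free multiple of $q'$ that is prime to $2d$ and is a square modulo $8d$. Assume that $c_m\equiv0$ modulo every prime factor of $\lambda/q'$. Then there is a prime $P\nmid2d\lambda$ such that $v_P(1-c_m)$ is positive and odd, and $\lambda$ is not a square modulo $P$.
\end{lemma}

\begin{proof}
Consider the Hilbert symbols $(\lambda,1-c_m)_v$. At the real place and at the primes dividing $2d$, the symbol is trivial because $\lambda$ is a local square. At the primes dividing $\lambda/q'$, it is trivial because $1-c_m$ is a local square. At $q'$ it equals $-1$, because $1-c_m\equiv(d-1)/d$ is a non-residue. By the product formula, the symbol is also $-1$ at some prime $P\nmid2d\lambda$. There $\lambda$ is a unit and $1-c_m$ is integral, and the conclusion follows.
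\end{proof}

By \eqref{orbit}, the lemma applies to $\lambda=qq'$ for every $m\geq1$. Fix a resulting prime $P_m$. Then
\begin{equation}\label{land}
c_m\equiv1\bmod P_m\qquad\text{and}\qquad c_n\equiv0\bmod P_m\quad\text{for all }n>m.
\end{equation}
Consequently, the primes $P_m$ are distinct, and none divides $\kappa$.

Let $\Sigma_0$ be a finite set of primes containing the divisors of $2d(d-1)\kappa$. Choose indices $i\neq j$ such that
\begin{equation}\label{ij}
P_i\equiv P_j\bmod8d\qquad\text{and}\qquad P_j\notin\Sigma_0.
\end{equation}
There are infinitely many such pairs. Put
$$p:=P_i,\qquad\lambda:=qq'P_iP_j,\qquad\Sigma:=\Sigma_0\cup\{p\}.$$

\begin{theorem}\label{long}
There is an infinite arithmetic progression of integers $w$ for each of which
$$a:=\frac{p^2}{p^2-\lambda w^2}$$
satisfies Hypotheses~\ref{C1}--\ref{C3} of Lemma~\ref{criterion}, with $e_n(a)\neq0$ for all $n$. Moreover, the prime $\ell$ in Hypothesis~\ref{C3} can be taken outside $\Sigma$.
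\end{theorem}

We first describe the progression. Let $M:=\max(i,j)$. There are finitely many square-free integers $\varepsilon\neq1$, of either sign, whose prime factors lie in $\Sigma$. Each is independent of $\lambda$ modulo squares, since $P_j\notin\Sigma$. We may therefore choose a prime $r_\varepsilon\notin\Sigma\cup\{P_1,\ldots,P_M\}$ with
$$\left(\frac{\varepsilon}{r_\varepsilon}\right)=-1\qquad\text{and}\qquad\left(\frac{\lambda}{r_\varepsilon}\right)=1.$$
Write $u:=\lambda w^2/p^2$, so that $1/a=1-u$. We require that:
\begin{enumerate}[label=(W.\arabic*),ref=W.\arabic*]
\item\label{W1} $v_{r_\varepsilon}(1-u)=1$ for every $\varepsilon$,
\item\label{W2} $v_p(u)=-1$ if $d>2$, and
\item\label{W3} $v_{P_m}(u)>v_{P_m}(1-c_m)$ for every $m\leq M$, except for $m=i$ when $d>2$.
\end{enumerate}
The polynomial $p^2-\lambda X^2$ has a simple root modulo $r_\varepsilon$, so \eqref{W1} holds on some class of $w$ modulo $r_\varepsilon^2$. Condition \eqref{W2} holds if $w\equiv1\bmod p$. Condition \eqref{W3} holds if $w$ is divisible by a large power of each of the primes concerned. The Chinese remainder theorem now provides the progression.

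Fix $w$ in it. By \eqref{W1}, we have $u\neq0,1$. Abbreviate
\begin{equation}\label{en}
e_n:=e_n(a)=1-c_n(1-u)=(1-c_n)+c_nu.
\end{equation}

\begin{lemma}\label{triangular}
For each $m\geq1$, there is an odd prime $P$ such that $e_m$ is not a square in $\Q_P$, while $e_n\in1+P\Z_P$ for all $n>m$.
\end{lemma}

\begin{proof}
Suppose first that \eqref{W3} applies to $m$, and take $P=P_m$. By \eqref{en}, the valuation $v_P(e_m)=v_P(1-c_m)$ is odd. Since $u$ is $P$-integral, \eqref{land} gives $e_n\equiv1\bmod P$ for $n>m$.

Suppose next that $m=i$ and $d>2$, and take $P=p$. Then $v_p(e_m)=-1$ by \eqref{W2}. For $n>m$, we have
$$v_p(c_n)\geq v_p(c_{m+1})=(d-1)\,v_p(c_m-1)\geq2,$$
and so again $e_n\equiv1\bmod p$.

Finally, suppose that $m>M$. By \eqref{orbit} and \eqref{land}, Lemma~\ref{reciprocity} applies to $m$ and $\lambda=qq'P_iP_j$. Let $P$ be the prime it provides. Since $P\neq p$, the number $u$ is $P$-integral. Since $c_m\equiv1\bmod P$, we have $c_n\equiv0$ and $e_n\equiv1\bmod P$ for $n>m$. Now $u\in\lambda\Q^{\times2}$ is a non-square in $\Q_P$ of even valuation, whereas $1-c_m$ has odd valuation. If $v_P(u)>v_P(1-c_m)$, then $v_P(e_m)$ is odd. If $v_P(u)<v_P(1-c_m)$, then $e_m\in u(1+P\Z_P)$. In neither case is $e_m$ a square.
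\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}]
By Lemma~\ref{triangular}, no $e_n$ vanishes. Hypothesis~\ref{C1} holds with $r=r_{-1}$ by \eqref{W1}, and Hypothesis~\ref{C2} holds by \eqref{W2}.

Let $I$ be finite and non-empty, and let $e:=\prod_{n\in I}e_n$. Lemma~\ref{triangular}, with $m=\min I$, shows that $e$ is not a square. By \eqref{W1} and \eqref{en}, we have $e\equiv1\bmod r_\varepsilon$, so $e\notin\varepsilon\Q^{\times2}$ for every $\varepsilon$. Hence $v_\ell(e)$ is odd for some prime $\ell\notin\Sigma$. As $\ell\neq p$, the number $1/a$ is $\ell$-integral. If it were divisible by $\ell$, then $e$ would be congruent to $1$ modulo $\ell$. Therefore $v_\ell(a)=0$.
\end{proof}

\section{Meeting Every Hilbert Set}\label{sec4}

For $d\neq3$, Lemma~\ref{criterion} and Theorem~\ref{long} give infinitely many base points at which the arboreal $G_\Q$-representation is surjective. Two things remain. We must replace $\Q$ by $K$, and we must vary $\lambda$, because the points obtained from a single $\lambda$ form a thin set.

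\begin{lemma}\label{simple}
Every simple quotient of $W_n$ has order $2$.
\end{lemma}

\begin{proof}
Let $G$ be a simple quotient of $W_n=S_d^{V_{n-1}}\rtimes W_{n-1}$. If $S_d^{V_{n-1}}$ has trivial image, then $G$ is a quotient of $W_{n-1}$, and we use induction. Otherwise $S_d^{V_{n-1}}$ surjects onto $G$, and hence so does one of its factors. The only simple quotient of $S_d$ has order $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\kappa$ be admissible. Let $K$ be a number field with Galois closure $K'$ over $\Q$. Take $\Sigma_0$ to consist of the primes that divide $2d(d-1)\kappa$ or ramify in $K'$.

Let $a$ be a base point given by Theorem~\ref{long}, for any pair $(i,j)$ satisfying \eqref{ij}. By Lemma~\ref{criterion}, we have $\Gal(L_n/\Q)=W_n$ for all $n$. Suppose that $L_n\cap K'\neq\Q$. By Lemma~\ref{simple}, this Galois extension contains a quadratic field. By $(\star)$, that field is generated by a square root of $\prod_{m\in I}\delta_m(a)$ for some non-empty $I$. By \eqref{disc} and Theorem~\ref{long}, it ramifies at a prime outside $\Sigma$, which is impossible for a subfield of $K'$. Hence $L_n\cap K'=\Q$ for all $n$, and $\rho_{f,a}$ remains surjective on $G_K$.

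Every Hilbert subset of $K$ contains a Hilbert subset of $\Q$ \cite[Corollary~12.2.3]{FJ}. So let $F_1,\ldots,F_s\in\Q(t)[X]$ be irreducible. It is enough to find infinitely many $a$ as above for which all the $F_k(a,X)$ are defined and irreducible over $\Q$.

Let $\Omega$ be the splitting field of $F_1\cdots F_s$ over $\Q(t)$. For an indeterminate $\omega$, the substitution $t=p^2/(p^2-\lambda\omega^2)$ identifies $\Q(\omega)$ with the quadratic extension
$$\Q(t)\left(\sqrt{\lambda(1-1/t)}\right).$$
The pairs $(i,j)$ give infinitely many square-free integers $\lambda$, and hence infinitely many distinct such extensions. Choose one that is not contained in $\Omega$. Then every $F_k$ remains irreducible over $\Q(\omega)$.

Write the corresponding progression of Theorem~\ref{long} as $w_0+b\Z$, and substitute $\omega=w_0+bT$. By Hilbert's irreducibility theorem, infinitely many integer values of $T$ keep every $F_k$ irreducible. The map $w\mapsto a$ is at most two-to-one, so these values give infinitely many base points $a$ in the Hilbert subset. At each of them, $\rho_{f,a}:G_K\rightarrow\Aut(T_{f,a})$ is surjective.
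\end{proof}

\end{document}
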